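\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rt}{\varnothing}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title{Backward Stochastic Differential Equations on Manifolds:\\
a Necessary and Sufficient Condition for Well-Posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Backward stochastic differential equations on a manifold with a connection
are known to be well posed on small domains and under curvature bounds. We
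find the exact condition. Near a compact convex domain with unique geodesics,
the equation is well posed for all Lipschitz drifts if and only if Jacobi
fields obey a maximum principle for some norm, and if and only if martingales
are determined by their terminal values. The main step shows that this last,
purely qualitative, property produces a strictly convex function, and a $C^2$
convex function on the product which is comparable to a power of the distance.
\end{abstract}

\section{Introduction}

\subsection{Setting of the problem}

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$, with augmented
filtration $(\cF_t)$, and let $M$ be an $n$-dimensional manifold with a smooth
torsion-free connection. In coordinates, the Christoffel symbols form a
symmetric bilinear map $\Gamma(x):\R^n\times\R^n\to\R^n$. For an $n\times d$
matrix $z$, the notation $\Gamma(x)(z,z)$ includes a sum over the columns.
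Following Blache \cite{B1,B2}, we study the equation
$$
(M+D)\qquad
\left\{
\begin{array}{l}
dX_t=Z_t\,dW_t+\big(-\frac12\Gamma(X_t)(Z_t,Z_t)+f(t,X_t,Z_t)\big)\,dt,\\[2pt]
X_T=U.
\end{array}
\right.
$$
For $f=0$ it asks for a martingale on $M$ with terminal value $U$, which is the
probabilistic form of the Dirichlet problem for harmonic maps. Some geometric
hypothesis is needed. If two geodesics have the same ends, running one real
martingale along both gives two solutions with the same terminal value.

The case $f=0$ has a long history. \'Emery \cite{Em} obtained local uniqueness
from a convex function on $M\times M$ which vanishes exactly on the diagonal. A
domain with such a function is said to have \emph{convex geometry}. Kendall
\cite{K1} treated regular geodesic balls, and further existence theorems are
due to Picard \cite{P1}, Darling \cite{D} and Arnaudon \cite{Ar}. Kendall
\cite{K2} also characterized uniqueness by means of convex geometry, and he
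disproved \'Emery's conjecture that uniqueness of geodesics is enough
\cite{K3}. Recent examples of Amar \cite{Am} and Lam \cite{L} show that
uniqueness of geodesics does not even provide a strictly convex function on the
domain.

Convex geometry says nothing about the rate at which the function vanishes on
the diagonal, and a rate is needed as soon as there is a drift. It has
therefore been added as a hypothesis: the function should be comparable to a
power of the distance (\emph{$p$-convex geometry}, see \cite{P2,B1}). When $f$
depends on $Z$, the method of \cite{B1,B2} also requires a lower bound on the
Hessian and, in general, exponential moments of $\int|Z|^2dt$. It succeeds in
nonpositive curvature, in regular geodesic balls, and in small neighbourhoods
of a point for a general connection. Later work from the point of view of
quadratic systems includes \cite{XZ,HR}, and planar domains with reflection are
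treated in \cite{ACNR}.

In this article we determine the domains on which $(M+D)$ is well posed. It
turns out that the quantitative properties just listed need not be assumed.
Uniqueness for $f=0$ alone yields a function with all the required estimates.

\subsection{Notations and hypotheses}

We work under the standing assumptions of \cite{B2}, in the following form.
\begin{itemize}
\item Any two points $x,y\in M$ are joined by a unique geodesic
$\gamma_{xy}:[0,1]\to M$, and $m_t(x,y):=\gamma_{xy}(t)$ is smooth in $(t,x,y)$.
\item The domain is a compact set $K_0=\{\chi\le0\}$, where $\chi$ is smooth and
convex and $\chi(o)<0$ at some point $o$.
\end{itemize}
Here a function is convex if it is convex along geodesics. We do not suppose
that $\chi$ is strictly convex. The sets $K_s=\{\chi\le s\}$ are convex, hence
connected. So for small $s>0$ they are compact and form a basis of
neighbourhoods of $K_0$. Only such values of $s$ are used. The interior of $K_s$
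is $\{\chi<s\}$.

The map $\exp_x$ has the smooth inverse $y\mapsto\dot\gamma_{xy}(0)$, so there
are no conjugate points. We use $\exp_o^{-1}$ as a global chart. Then $M$ is a
star-shaped open subset of $\R^n$, $o=0$ and $m_t(x,0)=(1-t)x$. The Euclidean
norm of the chart is written $|\cdot|$; on $K_s$, $|x-y|$ is comparable to any
Riemannian distance. A \emph{Jacobi field} along a geodesic $x(t)$ is a solution of
\begin{equation}\label{jac}
\ddot u+2\Gamma(x)(\dot x,\dot u)+\partial_u\Gamma(x)(\dot x,\dot x)=0,
\end{equation}
where $\partial_u$ is the derivative in the direction $u$.

A \emph{Lipschitz drift} on $K_s$ is a progressively measurable function
$f(t,\omega,x,z)$ such that, for some $L$ and all $x,x'\in K_s$,
\begin{equation}\label{lip}
\begin{gathered}
|f(t,x,0)|\le L,\\
|f(t,x,z)-f(t,x',z')|\le L\big(|x-x'|(1+|z|+|z'|)+|z-z'|\big).
\end{gathered}
\end{equation}
The intrinsic conditions of \cite{B2} imply \eqref{lip}; see Section 2.2 there.
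The drift \emph{points outward} if $D\chi(x)f(t,x,z)\ge0$ for $x\in\partial K_s$.
A \emph{solution} is a progressively measurable pair $(X,Z)$ satisfying $(M+D)$,
with $X$ continuous and $\E\int_0^T|Z_t|^2dt<\infty$.

Positive constants $c$ and $C$ may change from line to line, and $a\approx b$
means $cb\le a\le Cb$.

\subsection{The main result}

\begin{theorem}\label{main}
The following five properties are equivalent.
\begin{enumerate}
\item[(a)] For some $s>0$, two $K_s$-valued solutions of $(M+D)$ with $f=0$ and
the same terminal value coincide.

\item[(b)] For some $s>0$, there is a continuous convex function
$K_s\times K_s\to[0,\infty)$ vanishing exactly on the diagonal.

\item[(c)] For some $s>0$, there is a continuous family $F$ of norms on the
spaces $T_xM$, $x\in K_s$, such that every Jacobi field $u$ along a geodesic
$[0,1]\to K_s$ satisfies
$$F(u(t))\le\max\big(F(u(0)),F(u(1))\big),\qquad 0\le t\le1 .$$

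\item[(d)] For some $s>0$ and $p>2$, there are a smooth function $\phi$ with
positive definite Hessian on $K_s$, and a $C^2$ function $\Psi$ on
$K_s\times K_s$, such that $\Psi(x,y)\approx|x-y|^p$ and
\begin{align}
|D\Psi(x,y)(v,v')|&\le C\big(|x-y|^p|v|+|x-y|^{p-1}|v-v'|\big),\label{dpsi}\\
\Hess\Psi(x,y)\big((v,v'),(v,v')\big)&\ge
c\big(|x-y|^p|v|^2+|x-y|^{p-2}|v-v'|^2\big).\label{hpsi}
\end{align}

\item[(e)] There is a $p$ such that the following holds for all small $s\ge0$.
For every outward pointing Lipschitz drift on $K_s$ and every $\cF_T$-measurable
$U\in K_s$, equation $(M+D)$ has exactly one $K_s$-valued solution. The solutions
with terminal values $U$ and $U'$ satisfy
$$|X_t-X'_t|^p\le C\,\E\big[\,|U-U'|^p\mid\cF_t\big],$$
where $C$ depends on the drift only through $L$.
\end{enumerate}
\end{theorem}

The equivalence of (a) and (b) should be regarded as a version of Kendall's
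characterization \cite{K2}. To our knowledge, it was not known that they imply
(c), (d) or (e). In particular, convex geometry on a neighbourhood implies
$p$-convex geometry, and a Lipschitz drift never destroys uniqueness. Condition
(c) involves no probability and is easy to check in the classical cases. In
Section \ref{ex} we recover Theorem 1.3.1 of \cite{B2} from it, and we show that
\'Emery's conjecture is true for holomorphic connections.

\medskip
\noindent{\bf Remark.} Hypothesis (a) concerns a neighbourhood of $K_0$, and the
proof uses this extra room. We make no claim when uniqueness is known on $K_0$
only. The exponent $p$ is not explicit.

\medskip
Section \ref{prel} contains some elementary estimates. Section \ref{uniq} is the
core of the article: it constructs $F$, $\phi$ and $\Psi$ and proves uniqueness.
Existence is obtained in Section \ref{exist}, and Section \ref{appl} gives
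applications.

\section{Preliminary estimates}\label{prel}

\subsection{Geodesic interpolation}

Put $G_t(\tau)=\min(t,\tau)-t\tau\ge0$, so that $\int_0^1G_t=t(1-t)/2$. For
$g\in C^2([0,1])$,
\begin{equation}\label{green}
(1-t)g(0)+tg(1)-g(t)=\int_0^1G_t(\tau)\ddot g(\tau)\,d\tau .
\end{equation}
Define smooth matrix functions of $(t,x,y)\in[0,1]\times M\times M$ by
$$\partial_xm_t(x,y)=(1-t)A(t,x,y),\qquad \partial_ym_t(x,y)=tB(t,x,y).$$
The Jacobi field along $\gamma_{xy}$ with end values $u_0,u_1$ is
$(1-t)Au_0+tBu_1$. We have $B(t,x,y)=A(1-t,y,x)$ and
\begin{equation}\label{scalar}
A(t,x,0)=A(t,x,x)=A(0,x,y)=I .
\end{equation}

\begin{lemma}\label{interp}
Uniformly for $x,y\in K_s$ and $t\in[0,1]$, the matrices $A$, $B$, $A^{-1}$,
$B^{-1}$ are bounded, $|\dot\gamma_{xy}(t)|\approx|x-y|$, and
\begin{gather*}
|A-I|\le Ct|x-y|,\qquad |B-I|\le C(1-t)|x-y|,\\
|(1-t)A+tB-I|\le Ct(1-t)|x-y|^2 .
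\end{gather*}
\end{lemma}

\begin{proof}
Let $u$ be the Jacobi field with end values $u_0$ and $0$. Then
$Au_0=u(t)/(1-t)$ for $t<1$, and $Au_0=-\dot u(1)$ for $t=1$. As there are no
conjugate points, $A$ is invertible, and its inverse is bounded by compactness.
The same holds for $B$.

The velocity $\dot\gamma_{xy}$ is smooth and vanishes for $x=y$, so it is
$O(|x-y|)$. By the geodesic equation and Gronwall's lemma, its norms at any two
times are comparable. This gives the lower bound.

Finally, \eqref{green} gives $m_t(x,y)=(1-t)x+ty+\int G_t(\tau)R(\tau,x,y)\,d\tau$,
where $R=\Gamma(\gamma_{xy})(\dot\gamma_{xy},\dot\gamma_{xy})$ vanishes to second
order on the diagonal. Hence $\partial_xR$ and $\partial_yR$ are $O(|x-y|)$, and
$(\partial_x+\partial_y)R$ is $O(|x-y|^2)$. The three inequalities follow.
\end{proof}

\subsection{Trees and their It\^o formula}

Consider a finite rooted binary tree. Its nodes are words $w$ in the letters $0$
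and $1$, the root is $\rt$, and $|w|$ is the depth of $w$. A \emph{tree in $K_s$}
consists of such a tree, a weight $t_w\in[0,1]$ at each interior node, and a
point $x_w\in K_s$ at each node, such that
$$x_w=m_{t_w}(x_{w0},x_{w1}).$$
The weights and the points at the leaves can be chosen freely, and they determine
the other points. A tree can be extended by grafting other trees on its leaves.
It can be completed to a uniform depth by trivial steps $x_{w0}=x_{w1}=x_w$.

Walk from the root, going from $w$ to $w1$ with probability $t_w$ and to $w0$
otherwise. Let $\ell$ be the leaf which is reached, $\Prob(w)$ the probability of
visiting $w$, and $\E_w$ the expectation for the walk started at $w$. Let
$\gamma_w$ be the geodesic from $x_{w0}$ to $x_{w1}$. On the pairs $(w,\tau)$, with
$w$ interior and $\tau\in[0,1]$, let $\mu$ be the measure
$\Prob(w)G_{t_w}(\tau)\,d\tau$. It depends only on the weights. Suppose that real
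numbers $g_w$ are given at the nodes, together with a $C^2$ function $g(w,\cdot)$
for each interior node which takes the values $g_{w0},g_w,g_{w1}$ at $0,t_w,1$.
Summing \eqref{green} gives
\begin{equation}\label{ito}
\E g_\ell-g_\rt=\int\ddot g\,d\mu .
\end{equation}

Let $A_w,B_w$ be the values of $A,B$ at $(t_w,x_{w0},x_{w1})$. A \emph{Jacobi tree}
$(u_w)$ and an \emph{adjoint tree} $(\xi_w)$ are families of vectors such that
\begin{equation}\label{jt}
u_w=(1-t_w)A_wu_{w0}+t_wB_wu_{w1},\qquad
\xi_{w0}=A_w^{\top}\xi_w,\quad \xi_{w1}=B_w^{\top}\xi_w .
\end{equation}
If the leaves of a tree depend smoothly on a parameter and the weights are fixed,
the derivative is a Jacobi tree. By \eqref{jt},
\begin{equation}\label{dual}
\langle\xi_\rt,u_\rt\rangle=\E\langle\xi_\ell,u_\ell\rangle .
\end{equation}
We may therefore define
$$
a_N(K_s)=\sup\big\{|u_\rt|:\ \max_\ell|u_\ell|\le1\big\}
=\sup\big\{\E|\xi_\ell|:\ |\xi_\rt|=1\big\},
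$$
the suprema being taken over all trees in $K_s$ of depth at most $N$. This
sequence is finite, nondecreasing and submultiplicative, with $a_0=1$. Its growth
rate is
$$\rho(K_s)=\lim_{N\to\infty}a_N(K_s)^{1/N}\ge1 .$$

\subsection{Regularization of convex functions}

The next lemma is a form of the smoothing procedure of Greene and Wu \cite{GW}.
Inequalities on second derivatives are understood in the sense of distributions.

\begin{lemma}\label{smooth}
Let $V\subset\R^k$ be an open set with a smooth connection. Let $h$ be bounded on
$V$, with $(h\circ\sigma)''\ge c_0|\dot\sigma|^2$ along all geodesics $\sigma$ in
$V$, where $c_0>0$. Let $(\Phi_\zeta)$ be a smooth family of affine maps with
$\Phi_0=\mathrm{id}$. Let $h_\ep$ be an average of the functions
$h\circ\Phi_\zeta$ over $|\zeta|\le\ep$, and suppose that $h_\ep$ is smooth. Then,
on a given compact subset of $V$, $h_\ep\to h$ uniformly and
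$\Hess h_\ep\ge c_0/2$ for small $\ep$.
\end{lemma}

\begin{proof}
If $x$ and $y$ are close, the short geodesic from $x$ to $y$ can be prolonged to a
fixed length. Convexity then gives $h(y)-h(x)\le C|x-y|$. So $h$ is locally
Lipschitz, and $h_\ep\to h$.

Let $\sigma$ be a geodesic starting in the compact set, with $|\dot\sigma(0)|=1$.
The curve $\Phi_\zeta\circ\sigma$ differs by $O(|\zeta|\tau^2+|\tau|^3)$ from the
geodesic with the same initial position and velocity. Hence
$$
h(\Phi_\zeta\sigma(\tau))+h(\Phi_\zeta\sigma(-\tau))-2h(\Phi_\zeta\sigma(0))
\ge(c_0-C|\zeta|-C|\tau|)\tau^2 .
$$
Average over $\zeta$, divide by $\tau^2$ and let $\tau\to0$.
\end{proof}

Ordinary convolution is the case where the $\Phi_\zeta$ are translations.

\section{Uniqueness}\label{uniq}

\subsection{The general method}

We show that all the properties in Theorem \ref{main} are equivalent to
\begin{equation}\label{sub}
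\rho(K_{s_0})=1\quad\text{for some }s_0>0 .
\end{equation}
Property (c) implies \eqref{sub} at once. Indeed it gives
$F(u_\rt)\le\max_\ell F(u_\ell)$, so $a_N$ is bounded. In Section \ref{inst} we
derive \eqref{sub} from (a) or (b).

The longer task is to go from \eqref{sub} to (c) and (d). We put the Jacobi
equation in block triangular form and prove that, on a slightly smaller domain,
each diagonal block has bounded growth. This bound gives the strictly convex
function $\phi$. With $\phi$, the bound improves from $L^\infty$ to $L^p$, and a
convex envelope then yields $F$ and $\Psi$.

\subsection{Exponential growth destroys uniqueness}\label{inst}

The proof below follows the scheme by which linear instability is turned into
nonlinear instability, as in \cite{GS}: one follows a linear solution whose rate
is nearly the largest possible.

\begin{proposition}\label{confl}
Let $0\le s<s'$ and suppose that $\rho(K_s)>1$. Then $(M+D)$ with $f=0$ has two
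$K_{s'}$-valued solutions $X$, $Y$ with $X_0\ne Y_0$ and $X_T=Y_T$. Moreover, there
is no function as in (b) on $K_{s'}\times K_{s'}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a decaying linear solution.} Choose $\kappa\in(0,1)$, $\theta$ and
$\theta_1$ with
$$1<\theta<(1-\kappa)\rho(K_s)<\theta_1<\theta^2,$$
and put $\alpha_k=(1-\kappa)^ka_k(K_s)$. Then $\alpha_k\le C\theta_1^k$ and
$\alpha_k\theta^{-k}\to\infty$. There are thus arbitrarily large $N$ such that
$\alpha_k\theta^{-k}\le\alpha_N\theta^{-N}$ for all $k\le N$. Fix such an $N$.

Complete trees of depth $N$ in $K_s$ form a compact set, so the supremum $a_N$ is
attained. We obtain such a tree $(x_w)$, and a solution of
\begin{equation}\label{damp}
u_w=(1-\kappa)\big((1-t_w)A_wu_{w0}+t_wB_wu_{w1}\big),
\end{equation}
with $|u_\rt|=1$ and $|u_\ell|\le1/\alpha_N$ at the leaves. Over $k$ generations,
the recursion \eqref{damp} multiplies the supremum norm by at most $\alpha_k$.
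Therefore
$$|u_w|\le\alpha_{N-|w|}/\alpha_N\le\theta^{-|w|}.$$

\emph{Step 2: a nonlinear solution.} For small $\ep>0$, put
$y_\ell=x_\ell+\ep u_\ell$ at the leaves, and at the other nodes
\begin{equation}\label{nonlin}
y'_w=m_{t_w}(y_{w0},y_{w1}),\qquad y_w=m_\kappa(y'_w,x_w).
\end{equation}
This recursion is also satisfied by $(x_w)$. By \eqref{scalar}, its linearization
at $(x_w)$ is \eqref{damp}. So $e_w=y_w-x_w$ satisfies \eqref{damp} with an added
error $r_w$, and $|r_w|\le C\max(|e_{w0}|,|e_{w1}|)^2$ as long as $e_{w0}$ and
$e_{w1}$ are small.

Suppose that $|e_v|\le2\ep\theta^{-|v|}$ for all nodes $v$ deeper than $w$.
Propagating each generation of errors by \eqref{damp}, we get
$$
|e_w-\ep u_w|\le\sum_{k\ge0}\alpha_k\max_{|v|=|w|+k}|r_v|
\le C\ep^2\sum_{k\ge0}\theta_1^k\theta^{-2|w|-2k}\le C\ep^2\theta^{-2|w|}.
$$
Fix $\ep$, independently of $N$, so that the right side is at most
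$\frac\ep2\theta^{-|w|}$ and the $2\ep$-neighbourhood of $K_s$ lies in $K_{s'}$. By
induction from the leaves, $|e_w|\le2\ep\theta^{-|w|}$ for every $w$, and
$|e_\rt|\ge\ep/2$.

Now let $N\to\infty$ and extract a diagonal subsequence. On the infinite binary
tree we obtain weights $t_w$ and points $x_w,y_w,y'_w\in K_{s'}$ which satisfy
$x_w=m_{t_w}(x_{w0},x_{w1})$ and \eqref{nonlin}, with $x_\rt\ne y_\rt$.

\emph{Step 3: the two martingales.} Divide $[0,T)$ into infinitely many
consecutive intervals. Suppose that at the start of one of them the pair $(X,Y)$
is at $\sigma(r)$, where $\sigma:[0,1]\to K_{s'}\times K_{s'}$ is a geodesic. Choose
an event of probability $r$ determined by the increment of $W$ on the interval,
and let $r_t$ be its conditional probability given $\cF_t$. By It\^o's formula,
both components of $\sigma(r_t)$ solve the equation with $f=0$ on this interval.
The pair ends at $\sigma(1)$ with probability $r$, and at $\sigma(0)$ otherwise. We
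call this a \emph{move}. Its expected contribution to $\int|Z|^2dt$ is bounded.

Start at $(x_\rt,y_\rt)$. From $(x_w,y_w)$, move along the geodesic with ends
$(x_w,y'_w)$ and $(x_w,x_w)$. The second end is reached with probability $\kappa$,
and then the pair stops for good. From the first end, move along the geodesic with
ends $(x_{w0},y_{w0})$ and $(x_{w1},y_{w1})$, and repeat. The number of moves has a
geometric tail. Hence $X$ and $Y$ are solutions on $[0,T]$, and $X_T=Y_T$.

The expectation of a convex function does not decrease under a move. By bounded
convergence, a function as in (b) would vanish at $(x_\rt,y_\rt)$, which is
impossible.
\end{proof}

\subsection{The diagonal blocks}

From here to the end of Section \ref{constr} we assume \eqref{sub}, and we put
$D=\{\chi<s_0\}$. Choose a maximal chain of subspaces
$$0=E_0\subset E_1\subset\dots\subset E_r=\R^n$$
invariant under all the matrices $A(t,x,y)$ with $x,y\in K_{s_0}$. They are also
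invariant under the matrices $B$. Write $v=v^1+\dots+v^r$, where $v^i$ belongs to
the orthogonal complement $E^i$ of $E_{i-1}$ in $E_i$. Let $A^i$ and $B^i$ be the
diagonal blocks acting on $E^i$. By maximality, the $A^i$ have no common invariant
subspace other than $0$ and $E^i$. Lemma \ref{interp} and \eqref{scalar} remain
true for these blocks.

We define Jacobi trees and adjoint trees \emph{of block $i$} by using $A^i,B^i$ in
\eqref{jt}. The former are exactly the $i$-th components of the $E_i$-valued
Jacobi trees. So their growth is also bounded by $a_N$.

The next statement is an analogue of the fact that an irreducible set of matrices
with joint spectral radius $1$ has bounded products \cite{El}. It is here that the
extra room is used in an essential way.

\begin{proposition}\label{block}
For $0\le s<s_0$, there is a constant $C$ such that all Jacobi trees and adjoint
trees of block $i$, over trees in $K_s$ of any depth, satisfy
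$$|u_\rt|\le C\max_\ell|u_\ell|,\qquad \E|\xi_\ell|\le C|\xi_\rt| .$$
\end{proposition}

\begin{proof}
By \eqref{dual}, the two inequalities are equivalent. For $1<\theta\le2$,
$x\in K_{s_0}$ and $\xi\in E^i$, put
$$\beta_\theta(x,\xi)=\sup\E\big[\theta^{-|\ell|}|\xi_\ell|\big],$$
where the supremum runs over adjoint trees of block $i$ in $K_{s_0}$ with root
$(x,\xi)$. It is at most $|\xi|\sum_k\theta^{-k}a_k(K_{s_0})$, which is finite by
\eqref{sub}. So $\beta_\theta(x,\cdot)$ is a norm. Grafting shows that, for every
such tree,
\begin{equation}\label{dpp}
\beta_\theta(x_\rt,\xi_\rt)\ge\E\big[\theta^{-|\ell|}\beta_\theta(x_\ell,\xi_\ell)\big].
\end{equation}
In particular, for $x,y\in K_{s_0}$,
\begin{equation}\label{one}
\beta_\theta(m_t(x,y),\xi)\ge\tfrac12(1-t)\,
\beta_\theta\big(x,A^i(t,x,y)^{\top}\xi\big).
\end{equation}
For $x,z\in D$, the geodesic from $x$ to $z$ can be prolonged beyond $z$ inside
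$D$. Hence $z=m_t(x,y)$ with $y\in D$ and $t<1$. If $x,z\in K_s$, we can take
$1-t\ge c$ by compactness.

Let $b_\theta=\max_{|\xi|=1}\beta_\theta(0,\xi)$. We claim that, uniformly in $\theta$,
\begin{equation}\label{harnack}
\beta_\theta(x,\xi)\approx b_\theta|\xi|\qquad\text{for }x\in K_s .
\end{equation}
By \eqref{one}, the previous remark and Lemma \ref{interp}, it suffices to prove
the lower bound at $x=0$. Suppose it fails. The functions
$\beta_\theta(0,\cdot)/b_\theta$ are $1$-Lipschitz. So along some sequence
$\theta_j$ they converge to a seminorm whose kernel is neither $0$ nor $E^i$. For
$x\in D$, consider the subspace
$$N_x=\{\xi\in E^i:\ \beta_{\theta_j}(x,\xi)/b_{\theta_j}\to0\}.$$
Thus $N_0$ is that kernel. By \eqref{one},
$A^i(t,x,y)^{\top}N_{m_t(x,y)}\subset N_x$ for $x,y\in D$ and $t<1$. Every point of
$D$ can be written $m_t(x,y)$ with $x$ prescribed. So all the $N_x$ have the same
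dimension, and
\begin{equation}\label{inv}
A^i(t,x,y)^{\top}N_{m_t(x,y)}=N_x .
\end{equation}
Taking $y=0$ and using \eqref{scalar}, we find $N_{\lambda x}=N_x$ for
$0<\lambda\le1$. Applying \eqref{inv} to the pair $(0,x)$ then gives
$A^i(\lambda,0,x)^{\top}N_x=N_0$. As $\lambda\to0$ this matrix tends to $I$, so
$N_x=N_0$ for all $x\in D$. Now \eqref{inv} and continuity show that the orthogonal
complement of $N_0$ in $E^i$ is invariant under all the $A^i$. This contradicts
maximality, and \eqref{harnack} is proved.

For a tree in $K_s$ of depth at most $N$, \eqref{dpp} and \eqref{harnack} give
$\E|\xi_\ell|\le C\theta^N|\xi_\rt|$, with $C$ independent of $\theta$ and $N$. Let
$\theta\to1$.
\end{proof}

We also need the geometric meaning of the chain $(E_i)$.

\begin{lemma}\label{flag}
For $x\in D$, $v\in\R^n$ and $e\in E_i$, the vectors $\Gamma(x)(v,e)$ and
$\partial_e\Gamma(x)(v,v)$ belong to $E_i$. A geodesic in $D$ stays in a translate
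of $E_i$ if its initial velocity is in $E_i$, or if the difference of its ends is
in $E_i$.
\end{lemma}

\begin{proof}
Take a short geodesic from $x$ in the direction $v$. The Jacobi fields with both
end values in $E_i$ are $E_i$-valued. They form a space of dimension $2\dim E_i$, so
their initial data $(u(0),\dot u(0))$ fill $E_i\times E_i$. Since
$\ddot u(0)\in E_i$, equation \eqref{jac} gives the first assertion.

It follows that the component $v^\perp$ of the velocity of a geodesic orthogonal to
$E_i$ satisfies $|\dot v^\perp|\le C|v^\perp|^2$. So it remains zero if it starts
from zero. Hence the set $\{(x,y)\in D^2:\dot\gamma_{xy}(0)\in E_i\}$ is contained in
$\{(x,y)\in D^2:y-x\in E_i\}$. Both are nonempty closed submanifolds of $D^2$ of
dimension $n+\dim E_i$. The second is star-shaped, hence connected, so they are
equal.
\end{proof}

Thus \eqref{jac} is block triangular on $D$. The $i$-th components of the
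$E_i$-valued Jacobi fields are exactly the $E^i$-valued solutions of
\begin{equation}\label{jaci}
\ddot u^i+2\Gamma^i(x)(\dot x,\dot u^i)+\partial_{u^i}\Gamma^i(x)(\dot x,\dot x)=0,
\end{equation}
where $\Gamma^i$ is the $E^i$-component of $\Gamma$. These solutions are interpolated
between their end values by $A^i$ and $B^i$. Moreover $\Gamma^i(v,e)=0$ throughout
$D$ when $e\in E_{i-1}$. Consequently,
\begin{equation}\label{slice}
|\ddot u^i|\le C\big(|\dot x^i||\dot u^i|+|\dot x^i|^2|u^i|\big)
\qquad\text{if }\dot x\in E_i .
\end{equation}

\subsection{A strictly convex function}

\begin{proposition}\label{strict}
For every $s<s_0$, there is a smooth function $\phi$ with positive definite Hessian
on $K_s$.
\end{proposition}

\begin{proof}
We prove by induction on $i$ that, for every $s<s_0$, there is a smooth $\phi_i$
whose Hessian is positive definite on $E_i$ at each point of $K_s$. The case $i=0$
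is empty. Fix $s<s'<s_0$ and $z\in K_s$. The slice $S=K_{s'}\cap(z+E_i)$ is convex by
Lemma \ref{flag}.

\emph{Step 1: the energy $\mathcal E=\int|\dot\gamma^i|^2d\mu$ of trees in $S$ is
bounded.} Given a tree in $S$, keep its weights and replace each leaf by
$m_\lambda(z,x_\ell)$, where $0\le\lambda\le1$. This gives trees in $S$ with energies
$\mathcal E(\lambda)$, and $\mathcal E(0)=0$. The derivatives
$u=\partial_\lambda\gamma_w$ are $E_i$-valued Jacobi fields, and they form a Jacobi
tree which is bounded at the leaves. By Proposition \ref{block}, $|u^i|\le C$ at all
nodes, and hence along all the $\gamma_w$. By \eqref{slice},
$$(|u^i|^2)''\ge|\dot u^i|^2-C|\dot\gamma^i|^2 .$$
Formula \eqref{ito} then gives $\int|\dot u^i|^2d\mu\le C(1+\mathcal E(\lambda))$. As
$\dot u^i=\partial_\lambda\dot\gamma^i$, the Cauchy--Schwarz inequality yields
$|\mathcal E'(\lambda)|\le C(1+\mathcal E(\lambda))$. So $\mathcal E(1)\le C$,
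independently of the tree.

\emph{Step 2: a function on the slice.} For $x\in S$, let $-\psi(x)$ be the supremum
of the energies of the trees in $S$ with root $x$. Then $\psi$ is bounded. By
grafting, every geodesic $\gamma:[0,1]\to S$ satisfies
$$(1-t)\psi(\gamma(0))+t\psi(\gamma(1))-\psi(\gamma(t))\ge\int_0^1G_t\,|\dot\gamma^i|^2d\tau .$$
In view of \eqref{green}, this means that $(\psi\circ\gamma)''\ge|\dot\gamma^i|^2$.

Let $\phi_{i-1}$ be given by the induction hypothesis on $K_{s'}$. For $\Lambda$
large, we have $\Hess\phi_{i-1}(v,v)+\Lambda|v^i|^2\ge c|v|^2$ on $K_{s'}$ for all
$v\in E_i$. So we may apply Lemma \ref{smooth} to $\phi_{i-1}+\Lambda\psi$ in the
totally geodesic manifold $\{\chi<s'\}\cap(z+E_i)$, and extend the result to $M$. We
get a smooth function $\phi^z$ whose Hessian is positive definite on $E_i$ at the
points of $K_s\cap(z+E_i)$.

\emph{Step 3: patching.} By compactness, $\phi^z$ has the same property at all
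points of $K_s$ whose class in $\R^n/E_i$ is close to that of $z$. Combine finitely
many of the $\phi^z$ by a partition of unity on $\R^n/E_i$. The partition functions
are constant along geodesics with velocity in $E_i$, so the sum is the required
$\phi_i$.
\end{proof}

Apply \eqref{ito} to $\phi$ and use Lemma \ref{interp}. For all trees in $K_s$, we
obtain
\begin{equation}\label{energy}
\sum_w\Prob(w)\,t_w(1-t_w)\,|x_{w0}-x_{w1}|^2\le C .
\end{equation}

\subsection{A reverse H\"older inequality}

We now pass from $L^\infty$ to $L^p$ by the stopping time argument for $A_\infty$
weights; see \cite{DM}. The role of reverse H\"older inequalities for linear
backward systems is studied in \cite{J}.

\begin{proposition}\label{rh}
For $s<s_0$, there are $p_0\ge2$ and $C$ such that every Jacobi tree of block $i$
over a tree in $K_s$ satisfies $|u_\rt|^{p_0}\le C\,\E|u_\ell|^{p_0}$.
\end{proposition}

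\begin{proof}
By \eqref{dual} and H\"older's inequality, it is enough to find $q>1$ such that
$\E|\xi_\ell|^q\le C|\xi_\rt|^q$ for the adjoint trees of block $i$. Let
$\xi_\rt\ne0$. The ratio of the norms at a node and at its parent is bounded above
and below. For $|\xi|=1$ and $|\eta|\approx1$, we have
$\log|\eta|\ge\langle\xi,\eta-\xi\rangle-C|\eta-\xi|^2$. So Lemma \ref{interp} gives
$$
(1-t_w)\log|\xi_{w0}|+t_w\log|\xi_{w1}|\ge\log|\xi_w|-Ct_w(1-t_w)|x_{w0}-x_{w1}|^2 .
$$
Summing over a subtree and using \eqref{energy}, we get
$\E_w\log|\xi_\ell|\ge\log|\xi_w|-C$.

Consider the positive martingale $Y_w=\E_w|\xi_\ell|$. By Jensen's inequality and
Proposition \ref{block}, $Y_w\approx|\xi_w|$. So there are constants $C_0$ and
$C_1\ge1$ such that
$$\E_w\log(Y_w/Y_\ell)\le C_0,\qquad \max(Y_{w0},Y_{w1})\le C_1Y_w .$$
Start the walk at $w$. Since $\E_w\log^+(Y_\ell/Y_w)\le1$, we have
$\E_w\log^+(Y_w/Y_\ell)\le C_0+1$. Hence $Y_\ell\ge\eta Y_w$ with probability at least
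$3/4$, where $\eta=e^{-4(C_0+1)}$. By the maximal inequality, $Y$ stays below $2Y_w$
with probability at least $1/2$. Let $\mathbb Q$ be the probability with density
$Y_\ell/Y_\rt$. We have shown that, starting from any node, the
$\mathbb Q$-probability that $Y$ never doubles is at least $\eta/4$.

When $Y$ first doubles, it has been multiplied by at most $2C_1$. Restarting at the
successive doubling times, we obtain
$$\mathbb Q\big(Y_\ell>(2C_1)^kY_\rt\big)\le(1-\eta/4)^k .$$
For $q-1$ small, it follows that
$\E Y_\ell^q=Y_\rt\,\E^{\mathbb Q}Y_\ell^{q-1}\le CY_\rt^q$.
\end{proof}

\subsection{Convex functions on $TM$ and on $M\times M$}\label{constr}

Both functions are built from convex envelopes, as in \cite{K2}.

\begin{proposition}\label{gauge}
For $s<s_0$, there are $p>2$ and a function $H(x,u)$, defined for $x$ near $K_s$,
with the following properties. It is even and homogeneous of degree $p$ in $u$, it is
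smooth and positive for $u\ne0$, and along Jacobi fields over $K_s$,
\begin{equation}\label{hH}
\frac{d^2}{dt^2}H(x,u)\ge c\big(|u|^p|\dot x|^2+|u|^{p-2}|\dot u|^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $s<s'<s_0$. We first treat the \emph{decoupled} system, in which each component
$u^i$ of $u\in\R^n$ solves \eqref{jaci}. Its solutions $(x,u)$ are the geodesics of a
connection on $D\times\R^n$. Take $p_0$ from Proposition \ref{rh} for $K_{s'}$, the
same for all blocks, and put
$$h(x,u)=\inf\E|u_\ell|^{p_0},$$
the infimum being over the decoupled Jacobi trees in $K_{s'}$ with root $(x,u)$. Then
$h\approx|u|^{p_0}$, and $h$ is even and homogeneous of degree $p_0$ in $u$. By
grafting, it is convex along the decoupled system.

Let $\phi$ be strictly convex on $K_{s'}$, and put $p=2p_0$. Along a solution,
\begin{align*}
(h^2e^{\ep\phi})''
&=e^{\ep\phi}\big(2hh''+2h'^2+4\ep hh'\phi'+h^2(\ep\phi''+\ep^2\phi'^2)\big)\\
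&\ge e^{\ep\phi}h^2(\ep\phi''-\ep^2\phi'^2)\ \ge\ c|u|^p|\dot x|^2
\end{align*}
if $\ep$ is small. Since $|\ddot u|\le C(|\dot x||\dot u|+|\dot x|^2|u|)$, we also have
$$(|u|^p)''\ge|u|^{p-2}|\dot u|^2-C|u|^p|\dot x|^2 .$$
So for small $\eta>0$, the function $H_0=h^2e^{\ep\phi}+\eta|u|^p$ satisfies \eqref{hH}
for the decoupled system.

Average $H_0(x+a,(I+b)u)$ against a smooth density concentrated on small vectors $a$
and small matrices $b$. The result $H_1$ is even and homogeneous. It is smooth for
$u\ne0$, because $b\mapsto(I+b)u$ is then a submersion. Lemma \ref{smooth} gives
\eqref{hH} for $H_1$ on $K_s\times\{|u|=1\}$, and homogeneity gives it for all $u$.

It remains to restore the coupling. For a Jacobi field $u$ and small $\delta>0$, put
$\tilde u=\sum_i\delta^{-i}u^i$. In \eqref{jac}, the equation for $u^i$ involves only
the $u^j$ with $j\ge i$. So $\tilde u$ solves the decoupled system up to an error
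bounded by $C\delta(|\dot x||\dot{\tilde u}|+|\dot x|^2|\tilde u|)$. This changes the
second derivative of $H_1(x,\tilde u)$ by at most
$$C\delta\big(|\tilde u|^{p-1}|\dot x||\dot{\tilde u}|+|\tilde u|^p|\dot x|^2\big),$$
which is absorbed by \eqref{hH} when $\delta$ is small. Take $H(x,u)=H_1(x,\tilde u)$.
\end{proof}

As $p>2$, the function $H$ is $C^2$ everywhere. It is convex on each fibre, since
affine functions are Jacobi fields along constant geodesics. So $F=H^{1/p}$ is a family
of norms, and (c) holds.

\begin{proposition}\label{sep}
Property (d) holds for every $s<s_0$.
\end{proposition}

\begin{proof}
Fix $s<s'<s_0$, and take $\phi$, $H$ and $p$ for $K_{s'}$.

\emph{Near the diagonal.} Put $\Psi_1(x,y)=H(x,y-x)$. If $x(t)$ and $y(t)$ are
geodesics, then $u=y-x$ satisfies \eqref{jac} up to an error
$O(|u|^2|\dot x|^2+|u||\dot x||\dot u|+|\dot u|^2)$. The gradient of $H$ in $u$ is
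$O(|u|^{p-1})$. So the effect of this error is at most $C|u|$ times the right side of
\eqref{hH}. Hence $\Psi_1$ satisfies \eqref{hpsi} for $|x-y|\le\delta$, where $\delta$
is small. It satisfies \eqref{dpsi} by homogeneity.

\emph{Away from the diagonal.} Put $\Psi_0(x,y)=\inf\E|x_\ell-y_\ell|^p$, the infimum
being over pairs of trees in $K_{s'}$ with the same weights and with roots $x$ and $y$.
This function is convex, and $\Psi_0\le|x-y|^p$. Given such a pair, consider the trees
with leaves $m_\lambda(x_\ell,y_\ell)$. Their derivative in $\lambda$ is a Jacobi tree
with $|u_\ell|\le C|x_\ell-y_\ell|$. Since $H$ is convex,
$|u_\rt|^p\le C\,\E|u_\ell|^p$. Integrating $u_\rt$ over $\lambda\in[0,1]$, we get
$\Psi_0\ge c|x-y|^p$.

Choose $a>0$ such that $\Psi_0\ge4a$ when $|x-y|\ge\delta/2$. Add a small multiple of
$\phi(x)+\phi(y)$ to $\Psi_0$, and apply Lemma \ref{smooth}. This gives a smooth function
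$\tilde\Psi_0$ on $K_s\times K_s$ with positive definite Hessian and
$|\tilde\Psi_0-\Psi_0|\le a$. For $\Lambda$ large, $\Psi_2=\Lambda(\tilde\Psi_0-2a)$
satisfies $\Psi_2<\Psi_1-1$ near the diagonal, and $\Psi_2>\Psi_1+1$ for
$|x-y|\ge\delta/2$.

\emph{Gluing.} Let $\vartheta$ be a smooth convex function on $\R$ equal to $|t|$ for
$|t|\ge1$, and put
$$\Psi=\tfrac12\big(\Psi_1+\Psi_2+\vartheta(\Psi_1-\Psi_2)\big).$$
Then $\Psi\ge\Psi_1$, with equality near the diagonal, and $\Psi=\Psi_2$ for
$|x-y|\ge\delta/2$. At each point $\Hess\Psi$ dominates a convex combination of
$\Hess\Psi_1$ and $\Hess\Psi_2$. This proves \eqref{hpsi}. The other two estimates hold
near the diagonal, and hence everywhere by compactness.
\end{proof}

\subsection{The comparison of two solutions}

We use the submartingale method of \cite{B1,B2}. The term $|x-y|^p|v|^2$ has a positive
sign in \eqref{hpsi}, so no exponential moment of $\int|Z|^2dt$ is required.

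\begin{proposition}\label{comp}
Assume (d). Let $(X,Z)$ and $(X',Z')$ be $K_s$-valued solutions, with drifts $f$ and $f'$
satisfying \eqref{lip}. Put $g_t=|f'(t,X'_t,Z'_t)-f(t,X'_t,Z'_t)|$. There are constants
$\lambda$ and $C$, depending on the drifts only through $L$, such that
$$e^{\lambda t}\Psi(X_t,X'_t)+C\int_0^te^{\lambda\tau}\min(g_\tau,g_\tau^p)\,d\tau$$
is a submartingale.
\end{proposition}

\begin{proof}
Write $u=X'-X$. By It\^o's formula, \eqref{hpsi}, \eqref{dpsi} and \eqref{lip}, the drift
of $\Psi(X,X')$ is at least
$$
c\big(|u|^p|Z|^2+|u|^{p-2}|Z'-Z|^2\big)
-C\big(|u|^p(1+|Z|)+|u|^{p-1}|Z'-Z|+|u|^{p-1}g\big).
$$
Here we used $|Z'|\le|Z|+|Z'-Z|$ and the boundedness of $u$. By Young's inequality, this
is at least $-C|u|^p-C\min(g,g^p)$, and $|u|^p\approx\Psi$. The stochastic integral is a
martingale because $D\Psi$ is bounded.
\end{proof}

For $f=f'$ this gives the estimate in (e), and hence uniqueness.

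\section{Existence}\label{exist}

In this section we assume (d) and construct a solution. The plan is that of
\cite{B1,B2}: reduce to regular data, solve for a short time, and continue with the help
of $\Psi$. Replacing $\chi$ by $\chi-s$, we may suppose that the domain is $K=K_0$. The
drift is Lipschitz and points outward.

Convexity along rays gives $D\chi(x)x\ge-\chi(0)>0$ on $\partial K$. So the radial
retraction $\pi:\R^n\to K$ is Lipschitz, and $|x-\pi x|\le C\chi(x)$ for $x\notin K$ close
to $K$.

\subsection{Reduction of the problem}

Let $\mathcal D$ be the set of deterministic outward pointing drifts $f(x,z)$ on $K$ which
satisfy \eqref{lip} with the given $L$. It is convex, and compact for locally uniform
convergence. We call the data \emph{elementary} if, for some partition
$0=t_0<\dots<t_m=T$,
$$
U=G(W_{t_1},\dots,W_{t_m}),\qquad
f(t,\cdot)=\sum_k\alpha_{jk}(W_{t_1},\dots,W_{t_j})f_k\quad\text{for }t_j<t\le t_{j+1}.
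$$
Here $G$ is Lipschitz and $K$-valued, the $f_k$ are finitely many elements of
$\mathcal D$, and each $(\alpha_{jk})_k$ is a Lipschitz partition of unity.

\begin{proposition}\label{reduc}
If $(M+D)$ has a $K$-valued solution for all elementary data, then it has one for all data.
\end{proposition}

\begin{proof}
Approximate $U$ by Lipschitz functions of finitely many values of $W$, and compose with
$\pi$. Approximate the $\mathcal D$-valued process $f$ by processes with finitely many
values, and then approximate the indicator processes of these values. This gives
elementary data $(U^k,f^k)$ such that $U^k\to U$ in probability and $f^k\to f$ in
$\mathcal D$, in $dt\otimes d\Prob$ measure. Let $(X^k,Z^k)$ be the solutions.

The drift of $\phi(X^k)$ is at least $c|Z^k|^2-C$. So
$\E[\int_t^T|Z^k|^2d\tau\mid\cF_t]\le C$, and the energy inequality shows that
$\int_0^T|Z^k|^2dt$ is bounded in $L^2$.

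Put $g^{kl}=|f^k-f^l|(X^l,Z^l)\le2L(1+|Z^l|)$. The part of $\E\int g^{kl}dt$ where
$|Z^l|>R$ is at most $C/R$ for $R\ge1$. The other part tends to $0$ as $k,l\to\infty$, by
bounded convergence. So $\E\int g^{kl}dt\to0$. Proposition \ref{comp} and the maximal
inequality show that $\sup_t|X^k_t-X^l_t|\to0$ in probability, hence in $L^2$. It\^o's
formula for $|X^k-X^l|^2$ now gives
\begin{multline*}
\E\int_0^T|Z^k-Z^l|^2dt\le\E|U^k-U^l|^2\\
+C\,\E\Big[\sup_t|X^k_t-X^l_t|\int_0^T(1+|Z^k|^2+|Z^l|^2)\,dt\Big]\longrightarrow0 .
\end{multline*}
So $X^k$ converges uniformly in probability and $Z^k$ converges in
$L^2(dt\otimes d\Prob)$. The drift terms then converge in $L^1(dt\otimes d\Prob)$, and the
limit solves $(M+D)$.
\end{proof}

\subsection{The solution for elementary data}

\begin{proposition}\label{markov}
Let $f\in\mathcal D$ and let $G:\R^d\to K$ be Lipschitz. There is a continuous function
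$v:[0,T]\times\R^d\to K$, with $|\nabla v|\le C_*\operatorname{Lip}(G)$, such that for all
$(\tau,b)$ the pair $(v,\nabla v)(t,b+W_t-W_\tau)$ solves $(M+D)$ on $[\tau,T]$ with
terminal value $G(b+W_T-W_\tau)$. The constant $C_*$ depends on $f$ only through $L$.
\end{proposition}

\begin{proof}
Put $\Phi(x,z)=-\frac12\Gamma(\pi x)(z,z)+f(\pi x,z)$, and let $(P_t)$ be the Brownian
semigroup. The function $\Phi$ is Lipschitz where $z$ is bounded, and
$\|\nabla P_th\|_\infty\le Ct^{-1/2}\|h\|_\infty$. By the contraction principle, the equation
$$v(t)=P_{T-t}G-\int_t^TP_{r-t}\,\Phi(v,\nabla v)(r)\,dr$$
has a bounded solution with bounded gradient on an interval $[T-h,T]$. The length $h$
depends on $G$ only through an upper bound for $\operatorname{Lip}(G)$. Along Brownian
paths, $(X,Z)=(v,\nabla v)$ satisfies $dX=Z\,dW+\Phi(X,Z)\,dt$, with $Z$ bounded.

Let us check that $X$ stays in $K$. Let $\tilde\chi$ be smooth on $\R^n$, equal to $\chi$
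near $K$, positive outside $K$, and constant far away. The drift of $\tilde\chi(X)$ is a
function of $(X,Z)$ which is Lipschitz in $X$. At points of $\partial K$ it equals
$\frac12\Hess\chi(Z,Z)+D\chi\,f\ge0$. Comparing $X$ with $\pi X$, we see that it is at least
$-C\tilde\chi(X)$ when $X\notin K$. Hence $e^{Ct}\max(\tilde\chi(X_t),0)^3$ is a submartingale
for large $C$. Its terminal value is $0$, so $X\in K$.

Thus $(X,Z)$ solves $(M+D)$. Proposition \ref{comp}, applied to two starting points $b$ and
$b'$, gives $\operatorname{Lip}(v(t,\cdot))\le C_*\operatorname{Lip}(G)$. This bound holds,
with the same $C_*$, on any interval $[t,T]\subset[0,T]$ on which $v$ has been constructed.
We can therefore repeat the construction with a fixed step until we reach time $0$.
\end{proof}

Now take elementary data. On $[t_{m-1},T]$, freeze
$(W_{t_1},\dots,W_{t_{m-1}})=\mathbf b=(b_1,\dots,b_{m-1})$. Proposition \ref{markov} gives
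functions $v_{\mathbf b}$ with uniformly bounded gradients. For two values of the parameter,
the process $g$ of Proposition \ref{comp} is bounded by $C|\mathbf b-\mathbf b'|$. So
$v_{\mathbf b}$ is Lipschitz in $\mathbf b$. The frozen variables are independent of the later
increments of $W$, and substituting them gives a solution on $[t_{m-1},T]$. Its value at
$t_{m-1}$ is a Lipschitz $K$-valued function of $(W_{t_1},\dots,W_{t_{m-1}})$. After $m$ such
steps we have a solution on $[0,T]$.

\begin{proof}[Proof of Theorem \ref{main}]
Each of (a) and (b) implies \eqref{sub} by Proposition \ref{confl}, and we saw that (c) does
too. Condition \eqref{sub} implies (c) and (d) by Propositions \ref{strict}, \ref{gauge} and
\ref{sep}. Property (d) implies (b) trivially. It implies (e) by Propositions \ref{comp} and
\ref{reduc} and the construction just made. Finally, (e) contains (a).
\end{proof}

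\section{Applications}\label{appl}

\subsection{The martingale case}

Hypothesis (a) refers to a single Brownian filtration, which may be one-dimensional, and to a
single connection. Neither restriction matters.

\begin{corollary}
Assume (a). On any filtered probability space, two continuous $K_0$-valued martingales satisfy
$$|X_t-Y_t|^p\le C\,\E\big[\,|X_T-Y_T|^p\mid\cF_t\big].$$
The same holds for the martingales of every connection close enough to $\Gamma$ in the $C^1$
topology.
\end{corollary}

\begin{proof}
By It\^o's formula, $\Psi(X,Y)$ is a bounded submartingale. If $\Gamma$ is replaced by
$\Gamma+\Gamma'$, the left side of \eqref{hpsi} changes by
$-D\Psi\big(\Gamma'(x)(v,v),\Gamma'(y)(v',v')\big)$. By \eqref{dpsi}, this is at most
$C\|\Gamma'\|_{C^1}$ times the right side of \eqref{hpsi}. So $\Psi$ remains convex.
\end{proof}

In the other direction, suppose that $K_0$ carries no smooth strictly convex function, as in
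the examples of \cite{Am,L}. Then \eqref{sub} fails. By Proposition \ref{confl}, every
neighbourhood of $K_0$ contains two distinct martingales with the same terminal value, made of
an almost surely finite number of moves along geodesics.

\subsection{Examples}\label{ex}

\noindent{\bf Small domains.} For any connection, Jacobi fields satisfy
$(|u|^2)''\ge|\dot u|^2-C|u|^2|\dot x|^2$ in a chart. For $|x|$ small, this gives
$$
\big(|u|^2e^{a|x|^2}\big)''\ge e^{a|x|^2}\big(a-C-16a^2|x|^2\big)|u|^2|\dot x|^2 .
$$
With $a=C+1$, we see that $F=|u|e^{a|x|^2/2}$ satisfies (c) near the origin.

\medskip
\noindent{\bf The Levi-Civita connection.} Let $k(x)\ge0$ be an upper bound for the sectional
curvatures at $x$. Suppose that a smooth positive function $y$ on $K_s$ satisfies
$\Hess y+k\,y\,g\le0$, where $g$ is the metric. Along a unit speed geodesic, the Riemannian
length $j$ of a Jacobi field satisfies $j''+kj\ge0$ where $j>0$. Hence
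$$\big(y^2(j/y)'\big)'=yj''-jy''\ge0,$$
and $F=|u|_g/y$ satisfies (c). This computation goes back to J\"ager and Kaul \cite{JK}. In a
regular geodesic ball with centre $o$ and constant bound $k$, the Hessian comparison theorem
allows the choice $y=\cos(\sqrt k\,\mathrm{dist}(o,\cdot))$.

These two examples give the two parts of Theorem 1.3.1 of \cite{B2}. The next one involves no
condition of size or curvature. Holomorphic dependence on the terminal value was used for a
different purpose by Arnaudon \cite{Ar}.

\begin{corollary}
Suppose that $M$ is a complex manifold and that the connection is holomorphic. Then, under the
standing assumptions alone, all the properties in Theorem \ref{main} hold.
\end{corollary}

\begin{proof}
Geodesics depend holomorphically on their initial data. So the chart $\exp_o^{-1}$ and the maps
$m_t$ are holomorphic. Fix $0<s<s'$, and choose $r>0$ such that the $r$-neighbourhood of $K_s$
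lies in $K_{s'}$. Take a tree in $K_s$ and vectors $|u_\ell|\le1$. Move the leaves to
$x_\ell+\zeta u_\ell$, where $\zeta\in\mathbb C$ and $|\zeta|<r$. The root is a holomorphic
function of $\zeta$ with values in the bounded set $K_{s'}$. Cauchy's inequality gives
$|u_\rt|\le C/r$ for every depth, and \eqref{sub} follows.
\end{proof}

\subsection{Application to nonlinear PDEs}

Assume (a). After reversing time, Proposition \ref{markov} gives a global $K_0$-valued mild
solution of
$$\partial_tv=\tfrac12\big(\Delta v+\Gamma(v)(\nabla v,\nabla v)\big)-f(v,\nabla v)$$
on $\R^d$, for every Lipschitz initial value in $K_0$ and every $f\in\mathcal D$. When $f=0$, we
can take $\lambda=0$ in Proposition \ref{comp}. So the heat flow of harmonic maps satisfies
$\|\nabla v(t)\|_\infty\le C\|\nabla v(0)\|_\infty$ for all $t\ge0$.

Similarly, let $v$ and $v'$ be smooth harmonic maps into $K_0$ from a compact connected
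Riemannian manifold $N$ with nonempty boundary. Then $\Psi(v,v')$ is subharmonic, and
$$\sup_N|v-v'|\le C\sup_{\partial N}|v-v'|,$$
with $C$ independent of $N$. Thus the Lipschitz stability proved in \cite{JK} for regular balls
holds wherever (a) does. We do not know whether, conversely, uniqueness for all smooth
Dirichlet problems implies (a).

\end{document}
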